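\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,enumitem}
\usepackage[british]{babel}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ind}{ind}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\K}{\mathrm K}
\newcommand*{\E}{\mathrm E}
\newcommand*{\KKcat}{\mathfrak{KK}}
\newcommand*{\Ecat}{\mathfrak E}
\newcommand*{\Boot}{\mathcal B}
\newcommand*{\BootE}{\mathcal B_{\mathrm E}}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\CONT}{\mathrm C}
\newcommand*{\Open}{\mathbb O}
\newcommand*{\Ideals}{\mathbb I}
\newcommand*{\Lat}{\mathbb L}
\newcommand*{\Sier}{\mathbb S}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\cl}[1]{\overline{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
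\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[The bootstrap class for infinite spaces]{$\Cst$-Algebras over Topological Spaces:\\ The Bootstrap Class for Infinite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the criterion of Meyer and Nest for the bootstrap class in ideal-related Kasparov theory from finite spaces to all second countable spaces, without any continuity assumption. We also determine which nuclear $\Cst$-algebras have tight models. Negative answers to two questions of Meyer and Nest show that the criterion needs nuclearity, and that its type~I models cannot be made commutative.
\end{abstract}

\maketitle

\section{Introduction}

A separable $\Cst$-algebra satisfies the Universal Coefficient Theorem exactly when it lies in the bootstrap class~$\Boot$, the localising subcategory of the Kasparov category generated by~$\C$. It is equivalent to ask for a $\KK$-equivalence with a commutative $\Cst$-algebra, or with one of type~I (see~\cite{RS}). Eberhard Kirchberg's classification of non-simple purely infinite $\Cst$-algebras \cite{Kirchberg,Gabe:Classification} calls for such a class in the Kasparov category $\KKcat(X)$ over a topological space~$X$. An object of $\KKcat(X)$ is a separable $\Cst$-algebra~$A$ with a continuous map $\Prim(A)\to X$, and so with an ideal $A(U)$ for each open $U\subseteq X$.

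Ralf Meyer and Ryszard Nest~\cite{MN} treat finite spaces. Their class $\Boot(X)$ is generated by copies of~$\C$ placed at the points of~$X$. They prove that a nuclear $\Cst$-algebra over~$X$ lies in $\Boot(X)$ precisely when its fibres lie in~$\Boot$, and that $\Boot(X)$ consists of the objects with a model of type~I. They also find a tight, purely infinite model for each nuclear $\Cst$-algebra over~$X$. Here tight means that $\Prim(A)\to X$ is a homeomorphism.

Later work on infinite spaces either passes to $\E$-theory or assumes that $A$ is \emph{continuous}, that is, that $U\mapsto A(U)$ preserves infima. Marius Dadarlat~\cite{Dadarlat} shows that a nuclear continuous field over a finite-dimensional locally compact Hausdorff space lies in~$\Boot$ if its fibres do. Dadarlat and Meyer~\cite{DM} construct $\E$-theory over any second countable space. They \emph{define} a class $\BootE(X)$ by requiring each $A(U)$ to be in the $\E$-theoretic bootstrap class. Ulrich Bunke~\cite{Bunke} describes $\E$-theory by sheaves over locally compact Hausdorff spaces, and by cosheaves over unions of finite open subspaces. James Gabe~\cite{Gabe} proves that $\E$-theory and Kasparov theory over~$X$ agree for continuous nuclear $\Cst$-algebras, and Mitsuharu Takeori~\cite{Takeori} constructs tight models in the continuous case.

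Here we work in $\KKcat(X)$ itself, for any second countable space~$X$, and do not assume continuity. We let $\Boot(X)$ be the localising subcategory generated by the commutative $\Cst$-algebras over~$X$. For finite~$X$ this is the class of Meyer and Nest. Let $\Lat(A)$ be the smallest set of ideals in~$A$ that contains all $A(U)$ and is closed under arbitrary intersections and closed sums. Our main result, Theorem~\ref{the:main}, says the following. \emph{A nuclear $\Cst$-algebra~$A$ over~$X$ lies in $\Boot(X)$ if and only if all ideals in $\Lat(A)$ lie in~$\Boot$, if and only if $A$ is $\KK(X)$-equivalent to a $\Cst$-algebra of type~I.} If $A$ is continuous and $X$ has finite or transfinite inductive dimension, Hausdorff or not, then it suffices to test the fibres (Theorem~\ref{the:fibres}).

Three examples mark the limits of this result. First, suppose that $X$ is not an Alexandrov space. Then testing only the ideals $A(U)$ is enough only if all separable nuclear $\Cst$-algebras lie in~$\Boot$ (Example~\ref{exa:sequence}). Secondly, Meyer and Nest expected ``type~I'' to be replaceable by ``commutative'' for finite spaces. This fails for every space that is not discrete (Theorem~\ref{the:commutative}). Thirdly, nuclearity cannot be omitted, even if $X$ has two points and all subquotients are tested (Theorem~\ref{the:nonnuclear}). This answers the question following \cite[Proposition~4.10]{MN}.

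The proof rests on two constructions. In Section~\ref{sec:continuous}, we replace a $\Cst$-algebra over a suitable space by a continuous one, preserving both commutativity and its class in $\E$-theory. In Section~\ref{sec:generators}, we show that each $\K$-theory class of a $\Cst$-algebra~$A$ comes from a compact metrisable space that maps to $\Prim(A)$. It follows that commutative $\Cst$-algebras generate $\BootE(X)$. Section~\ref{sec:bootstrap} combines these facts with Gabe's theorem. Section~\ref{sec:tight} characterises the nuclear $\Cst$-algebras that are $\KK(X)$-equivalent to tight ones, and Section~\ref{sec:counter} answers the two questions.

\smallskip

Base spaces are second countable and sober; sobriety is harmless by \cite[\S2.5]{MN}. All $\Cst$-algebras over a space are separable. As in~\cite{MN}, $\Open(X)$ and $\Ideals(A)$ are the lattices of open subsets and of ideals, and $A(Y)$ is the subquotient for a locally closed subset~$Y$. We put $\Sigma A=\CONT_0((0,1),A)$ and $\Cone(A)=\CONT_0((0,1],A)$. Localising subcategories are closed under countable direct sums. We write $\Sier=\{0,1\}$ for the two-point space in which only~$1$ is an open point.

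\section{Continuous $\Cst$-algebras over a topological space}
\label{sec:continuous}

After recalling the results that we need, we describe two ways to achieve continuity. One changes the space, and the other changes the $\Cst$-algebra.

\subsection{Kasparov theory and $\E$-theory}

\begin{definition}
A $\Cst$-algebra~$A$ over~$X$ is \emph{continuous} if $\bigcap A(U_\lambda)=A(U)$ for every family $(U_\lambda)$ in $\Open(X)$, where $U$ is the interior of $\bigcap U_\lambda$.
\end{definition}

Tight $\Cst$-algebras are continuous. So are all $\Cst$-algebras over an \emph{Alexandrov space}, that is, a space where all intersections of open subsets are open.

An asymptotic morphism $(\varphi_t)$ \emph{carries} an ideal~$I$ into an ideal~$J$ if the distance from $\varphi_t(a)$ to~$J$ tends to~$0$ for all $a\in I$. This relation is preserved by closed sums and by finite intersections of pairs $(I,J)$. The morphisms $A\to B$ in the category $\Ecat(X)$ are the homotopy classes of asymptotic morphisms between the stabilised suspensions that carry the ideal for~$U$ into the ideal for~$U$, for all $U\in\Open(X)$. It suffices to check this on a subbasis.

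\begin{theorem}[{\cite[\S2, Theorem~3.10 and its proof]{DM}}]
\label{the:DM}
The category $\Ecat(X)$ is triangulated, and countable direct sums are coproducts. The canonical functor $\KKcat(X)\to\Ecat(X)$ is exact. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every extension of $\Cst$-algebras over~$X$ gives an exact triangle;
\item countable inductive limits are homotopy colimits, so that the map $\E_*(X;\varinjlim A_n,B)\to\varprojlim\E_*(X;A_n,B)$ is surjective;
\item a morphism $A\to B$ is invertible if and only if it induces $\E$-equivalences $A(U)\to B(U)$ for all $U\in\Open(X)$;
\item if $X$ is finite and $A$ is concentrated at a point with minimal open neighbourhood~$U$, then $\E_*(X;A,B)\cong\E_*(A,B(U))$ naturally.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gabe~\cite{Gabe}]
\label{the:Gabe}
If $A$ and~$B$ are nuclear $\Cst$-algebras over~$X$ and $A$ is continuous, then $\KK_*(X;A,B)\to\E_*(X;A,B)$ is bijective.
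\end{theorem}

\begin{theorem}[{Kirchberg--R{\o}rdam \cite[Theorem~6.11]{KR}, see also~\cite{HK}}]
\label{the:KR}
For each separable nuclear $\Cst$-algebra~$T$, there are a second countable, locally compact Hausdorff space~$V$ and an injective map $\Ideals(T)\to\Open(V)$ that preserves all suprema and infima.
\end{theorem}

This map intersects ideals with a suitable commutative subalgebra of $T\otimes\mathcal O_2$.

\begin{lemma}
\label{lem:localising}
The objects of $\KKcat(X)$ isomorphic to a $\Cst$-algebra of type~I form a localising subcategory. So do those isomorphic to a continuous nuclear $\Cst$-algebra.
\end{lemma}

\begin{proof}
Both properties pass to suspensions and countable direct sums. Let $f\in\KK_0(X;A,B)$. The proof of \cite[Proposition~3.11]{MN} identifies a cone of~$f$, up to suspension, with the middle term of a semi-split extension $I\rightarrowtail D\twoheadrightarrow A$ over~$X$, where $I$ is Morita equivalent to~$\Sigma B$ over~$X$. If $A$ and~$B$ are nuclear, or of type~I, then so is~$D$. The equivariant section gives a linear isomorphism $D\cong I\oplus A$ that maps each $D(U)$ onto $I(U)\oplus A(U)$. Hence $D$ is continuous if $A$ and~$B$ are.
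\end{proof}

\subsection{Changing the space}

\begin{definition}
For a $\Cst$-algebra~$A$ over~$X$, let $\Lat(A)$ be the smallest subset of $\Ideals(A)$ that contains $A(U)$ for all $U\in\Open(X)$ and is closed under all suprema and infima.
\end{definition}

Sublattices with these closure properties are central in the work of Hergen Harnisch and Kirchberg~\cite{HK}.

\begin{lemma}
\label{lem:complete}
Let $A_1,\dotsc,A_r$ be $\Cst$-algebras over~$X$. There is a second countable sober space~$X'$ with a continuous map to~$X$, such that each~$A_i$ comes from a continuous $\Cst$-algebra over~$X'$ and the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $S\subseteq\{1,\dotsc,r\}$, the map $V\mapsto\bigoplus_{i\in S}A_i(V)$ sends $\Open(X')$ onto $\Lat(\bigoplus_{i\in S}A_i)$, and it is bijective for $S=\{1,\dotsc,r\}$;
\item $\KK_*(X';A_i,A_j)\to\KK_*(X;A_i,A_j)$ is bijective for all $i,j$.
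\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\bigoplus A_i$. View $\Lat(A)$ as a topology on the set $\Prim(A)$, coarser than the usual one. Each usual open subset~$W$ is contained in a smallest member of $\Lat(A)$. These members form a basis of the new topology as $W$ runs through a countable basis of the usual one. Let $X'$ be the associated sober space, so that $\Open(X')=\Lat(A)$. The map $\Prim(A)\to X$ factors through~$X'$. The projections from $\Ideals(A)=\prod\Ideals(A_i)$ preserve suprema and infima. This gives~(a) and the continuity of~$A_i$.

A Kasparov cycle $(\varphi,\mathcal H,F)$ from $A_i$ to~$A_j$ satisfies the equivariance condition for $V\in\Open(X')$ if and only if
\[
\langle\xi,\varphi(a)\eta\rangle\in A_j(V)\qquad\text{for all }a\in A_i(V),\ \xi,\eta\in\mathcal H.
\]
By continuity, the set of such~$V$ is closed under suprema and infima. So it is all of $\Open(X')$ once it contains the preimages of the open subsets of~$X$. The same applies with $\CONT([0,1],A_j)$ instead of~$A_j$. Thus the two groups in~(b) have the same cycles and the same homotopies.
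\end{proof}

In particular, any $f\in\KK_*(X;A,B)$ induces an element of $\KK_*(I,J)$ whenever $I\oplus J\in\Lat(A\oplus B)$. This element is invertible if $f$ is.

\subsection{Changing the $\Cst$-algebra}

\begin{proposition}
\label{pro:replace}
Suppose that there is a continuous nuclear $\Cst$-algebra~$T$ over~$X$ for which $U\mapsto T(U)$ is injective. Then any $\Cst$-algebra~$A$ over~$X$ fits into an extension
\[
N\rightarrowtail\tilde A\twoheadrightarrow\Sigma A
\]
over~$X$, where $\tilde A$ is continuous and $N$ is contractible over~$X$. Thus $\tilde A\cong\Sigma A$ in $\Ecat(X)$. If $A$ is commutative or nuclear, then so is~$\tilde A$.
\end{proposition}

\begin{proof}
Theorem~\ref{the:KR} and sobriety give a locally compact Hausdorff space~$V$ and a continuous map $\pi\colon V\to X$ such that $\pi^{-1}\colon\Open(X)\to\Open(V)$ is injective and preserves infima. For $W\in\Open(V)$, let $W^+$ be the smallest open subset of~$X$ with $W\subseteq\pi^{-1}(W^+)$. The map $W\mapsto W^+$ preserves unions, and $(\pi^{-1}U)^+=U$ by injectivity. So each open $U\subseteq X$ is the union of the sets~$W^+$, where $W$ has compact closure in $\pi^{-1}(U)$.

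Let $(U_i)_{i\ge1}$ be a basis of~$X$. Choose a sequence $(a_n)$ in~$\Sigma A$ such that every element of~$\Sigma A$ is the limit of a subsequence. Let $K_n\subseteq X$ be the image of the quasi-compact set $\{\mathfrak p\in\Prim(\Sigma A)\mid\|a_n+\mathfrak p\|\ge1\}$. For each~$n$, we can choose finitely many triples $(x_j,W_j,w_j)$, said to be of \emph{level}~$n$, with these properties:
\begin{itemize}
\item $x_j\in K_n$ and $W_j\in\Open(V)$, and the sets~$W_j^+$ cover~$K_n$;
\item $w_j\colon V\to[0,1]$ is continuous with compact support and equals~$1$ on~$W_j$;
\item $w_j$ is supported in $\pi^{-1}(U_i)$ whenever $i\le n$ and $x_j\in U_i$.
\end{itemize}
Indeed, each $x\in K_n$ admits $W$ and~$w$ with the last two properties and $x\in W^+$, and we take a finite subcover. Now let $j$ run through the triples of all levels. Put
\[
D_j=\CONT_0\bigl(V\times(0,1],A(\cl{\{x_j\}})\bigr).
\]
This is a continuous $\Cst$-algebra over~$X$ by means of~$\pi$. Define $^*$-homomorphisms
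\[
\varphi_j\colon\Sigma A\to D_j,\qquad
\varphi_j(a)(v,t)=\text{the image of }a\bigl(w_j(v)t\bigr)\text{ in }A(\cl{\{x_j\}}),
\]
where $a(0)=a(1)=0$. If $j$ has level at least~$i$, then $\varphi_j$ maps $\Sigma A(U_i)$ into $D_j(U_i)$. For $x_j\in U_i$ this follows from the support condition, and for $x_j\notin U_i$ the image is zero.

Let $N=\bigoplus D_j$, which is a cone over~$X$, and let
\[
\tilde A=\Bigl\{(a,(d_j))\in\Sigma A\oplus\prod D_j\Bigm|\lim_j\|d_j-\varphi_j(a)\|=0\Bigr\}.
\]
This is an extension of $\Sigma A$ by~$N$, and it inherits commutativity and nuclearity from~$A$. The set $\Prim(\tilde A)=\Prim(N)\sqcup\Prim(\Sigma A)$ has an obvious map to~$X$. The elements that vanish at all primitive ideals over $X\setminus U$ form the ideal
\[
\tilde A(U)=\{(a,(d_j))\in\tilde A\mid a\in\Sigma A(U)\text{ and }d_j\in D_j(U)\text{ for all }j\}.
\]
It meets $N$ in $N(U)$. For $U=U_i$ it maps onto $\Sigma A(U_i)$, since we may take $d_j=\varphi_j(a)$ at levels at least~$i$ and $d_j=0$ otherwise. So the preimage of~$U_i$ is the open subset belonging to $\tilde A(U_i)$. Hence the map to~$X$ is continuous, and we have an extension over~$X$.

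It remains to prove that $\tilde A$ is continuous. Let $(a,(d_j))\in\bigcap\tilde A(U_\lambda)$ for open sets~$U_\lambda$, and let $U$ be the interior of $\bigcap U_\lambda$. Then $d_j\in D_j(U)$ for all~$j$. Suppose that $a\notin\Sigma A(U)$. After scaling, $\|a+\mathfrak p\|\ge2$ for a primitive ideal~$\mathfrak p$ over some point $y\notin U$. There are infinitely many~$n$ with $\|a-a_n\|<1/2$. For each of them $y\in K_n$, so $y\in W_j^+$ for some~$j$ of level~$n$. As $W_j^+\not\subseteq U$, there is $v\in W_j\setminus\pi^{-1}(U)$. Then $d_j(v,\cdot)=0$. But $\varphi_j(a)(v,\cdot)$ is the image of~$a$ in $\Sigma A(\cl{\{x_j\}})$, which has norm at least~$1/2$ because $x_j\in K_n$. This contradicts $\|d_j-\varphi_j(a)\|\to0$.
\end{proof}

\section{Commutative generators in $\E$-theory}
\label{sec:generators}

No nuclearity is needed in this section. We first represent a $\K$-theory class on the Hilbert cube, and then cut away the points that do not determine a primitive ideal.

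\subsection{Subsets of the Hilbert cube}

A $\Cst$-algebra over $\Sier^{\N}$ is the same as a $\Cst$-algebra~$B$ with an arbitrary sequence of ideals~$B_i$ (compare \cite[\S2.9]{MN}). Its ideals and quotients inherit such a structure. For finite $F\subseteq\N$, put $B_F=\bigcap_{i\in F}B_i$, with $B_\emptyset=B$.

Let $Q=[0,1]^{\N}$. For a locally closed subset $M\subseteq Q$, equip $\CONT_0(M)$ with the ideals $\CONT_0(M\cap\{t_i>0\})$, and put
\[
h(M;B)=\E_*(\Sier^{\N};\CONT_0(M),B).
\]
We call $M$ \emph{cubical} if $M=M_0\times[0,1]^{\N\setminus J}$, where $J$ is finite and $M_0$ is a union of open cells, of any dimensions, in a subdivision of $[0,1]^J$ into congruent cubes.

\begin{lemma}
\label{lem:cube}
Let $B$ be a $\Cst$-algebra over $\Sier^{\N}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $h(Q;B)\to\K_*(B)$, $\alpha\mapsto\alpha_*[1]$, is bijective.
\item Let $M$ be cubical, with $t_i>0$ on~$M$ for all $i\in F$. If $I_1\subseteq I_2\subseteq\dotsb$ are ideals in~$B$ with $\cl{\bigcup I_m}=B_F$, then $\varinjlim h(M;I_m)\cong h(M;B)$.
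\item Let $K\subseteq\N$ be finite. If $B=\sum_{k\in K}B_k$ and $M=M'\times[0,1)^K$ with $M'\subseteq[0,1]^{\N\setminus K}$ locally closed, then $h(M;B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be an open cell in $[0,1]^J$. Let $F'\subseteq J$ be the set of coordinates that are positive on~$c$; the others vanish on~$c$. Scaling the coordinates outside~$J$ to~$0$ gives an equivariant homotopy equivalence between $\CONT_0(c\times[0,1]^{\N\setminus J})$ and $\CONT_0(c\times\{0\})$. In the latter, the ideals with $i\notin J$ are zero and impose no condition on asymptotic morphisms. So Theorem~\ref{the:DM}.(d) yields natural isomorphisms
\[
h(c\times[0,1]^{\N\setminus J};B)\cong\E_*(\Sier^J;\CONT_0(c),B)\cong\K_{*+\dim c}(B_{F'}).
\]
The case $J=\emptyset$ is~(a).

In~(b), we may assume $F\subseteq J$, so that $F\subseteq F'$ for each cell of~$M_0$. For a single cell, the claim is then the continuity of $\K$-theory. In general, a cell of maximal dimension is open in~$M_0$, and we use induction on the number of cells and the Five Lemma.

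In~(c), $B$ has a finite filtration in which each subquotient~$B'$ satisfies $B'_k=B'$ for some $k\in K$. By exactness we may assume $B_k=B$. Then the $k$th equivariance condition is empty, so $h(M;B)$ does not change if we replace the $k$th ideal of $\CONT_0(M)$ by zero. After this change, $\CONT_0(M)$ is equivariantly contractible because of the factor $[0,1)$ in the $k$th coordinate.
\end{proof}

\subsection{Compact spaces over the primitive ideal space}

\begin{proposition}
\label{pro:carrier}
Let $A$ be a separable $\Cst$-algebra and let $s\in\K_j(A)$. There are a compact metrisable space~$P$, a continuous map $g\colon P\to\Prim(A)$ and an element $\alpha\in\E_j(\Prim A;\CONT(P),A)$ with $\alpha_*[1]=s$.
\end{proposition}

\begin{proof}
The space $Z=\Prim(A)$ is second countable, sober and locally quasi-compact (see \cite[\S3]{Dixmier}). For open subsets, write $W\ll U$ if some quasi-compact set lies between $W$ and~$U$. Let $\mathcal U$ be a countable basis of~$Z$ that is closed under finite intersections. Let $(U_i)_{i\in\N}$ list each member of~$\mathcal U$ infinitely often, and put $U_F=\bigcap_{i\in F}U_i$. The ideals $A(U_i)$ make $A$ a $\Cst$-algebra over~$\Sier^{\N}$.

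A \emph{condition} is a triple $(F,r,\mathcal W)$, where $F\subseteq\N$ is finite, $r\ge1$ is an integer, and $\mathcal W$ is one of the following covers of~$U_F$:
\begin{itemize}
\item the set of all $W\in\mathcal U$ with $W\ll U_F$;
\item a finite, possibly empty, subset of~$\mathcal U$ with union~$U_F$.
\end{itemize}
A point $t\in Q$ \emph{satisfies} this condition if $t_i\le1/r$ for some $i\in F$, or if $t_k>0$ for some~$k$ with $U_k\in\mathcal W$. Enumerate the conditions.

We construct closed cubical sets $Q=P_0\supseteq P_1\supseteq\dotsb$ and classes $\alpha_n\in h(P_n;A)$, such that all points of~$P_n$ satisfy the $n$th condition and $\alpha_n$ maps to~$\alpha_{n-1}$. Lemma~\ref{lem:cube}.(a) provides $\alpha_0$ with $(\alpha_0)_*[1]=s$.

Let $(F,r,\mathcal W)$ be the $n$th condition. The set
\[
M=\{t\in P_{n-1}\mid t_i>1/r\text{ for all }i\in F\}
\]
is cubical and open in~$P_{n-1}$. By Lemma~\ref{lem:cube}.(b), there are $W_1,\dotsc,W_m\in\mathcal W$ such that the restriction of $\alpha_{n-1}$ to~$M$ comes from $h(M;I)$, where $I=A(W_1\cup\dotsb\cup W_m)$. Choose distinct indices $k_1,\dotsc,k_m$ with $U_{k_l}=W_l$, avoiding the finitely many coordinates on which $M$ depends. Let
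\[
O=\{t\in M\mid t_{k_1},\dotsc,t_{k_m}<1\},\qquad P_n=P_{n-1}\setminus O.
\]
Lemma~\ref{lem:cube}.(c) gives $h(O;I)=0$. So $\alpha_{n-1}$ restricts to zero in $h(O;A)$. By exactness, it comes from some $\alpha_n\in h(P_n;A)$. The set~$P_n$ has the required properties.

Let $P=\bigcap P_n$. Since $\CONT(P)=\varinjlim\CONT(P_n)$, Theorem~\ref{the:DM}.(b) gives $\alpha\in h(P;A)$ that maps to each~$\alpha_n$. In particular, $\alpha_*[1]=s$.

For $t\in P$, let $\mathcal F_t$ be the filter in $\Open(Z)$ generated by the~$U_i$ with $t_i>0$. We claim that if a union $\bigcup V_\lambda$ of open sets lies in~$\mathcal F_t$, then so does some~$V_\lambda$. The union contains a set~$U_F$ with $t_i>0$ for $i\in F$. A condition of the first kind gives~$k$ with $t_k>0$ and $U_k\ll U_F$. Hence $U_k$ is a finite union of members of~$\mathcal U$, each contained in some~$V_\lambda$. A condition of the second kind for the set~$\{k\}$ shows that one of these members lies in~$\mathcal F_t$. This proves the claim. For the empty union, the argument shows that $\emptyset\notin\mathcal F_t$.

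As $Z$ is sober, $\mathcal F_t$ is the open neighbourhood filter of a unique point $g(t)\in Z$. For $U\in\Open(Z)$, we have
\[
g^{-1}(U)=\bigcup_{F:\,U_F\subseteq U}\{t\in P\mid t_i>0\text{ for all }i\in F\}.
\]
Thus $g$ is continuous. An asymptotic morphism that represents~$\alpha$ carries $\CONT(P)_F$ into $A(U_F)$ for all~$F$; here we suppress suspension and stabilisation. So it carries $\CONT_0(g^{-1}U)$ into $A(U)$ and defines the desired element of $\E_j(Z;\CONT(P),A)$.
\end{proof}

Let $\BootE$ be the localising subcategory generated by~$\C$ in the $\E$-theory category~$\Ecat$ over a point. Following~\cite{DM}, let $\BootE(X)$ consist of those~$A$ with $A(U)$ in~$\BootE$ for all $U\in\Open(X)$. This is a localising subcategory of $\Ecat(X)$.

\begin{theorem}
\label{the:Egenerators}
The localising subcategory of $\Ecat(X)$ generated by the commutative $\Cst$-algebras over~$X$ is $\BootE(X)$.
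\end{theorem}

\begin{proof}
Call this subcategory~$\mathcal L$. It is contained in $\BootE(X)$. For the converse, we use the standard cellular tower (see~\cite{Neeman}). Fix a countable basis~$\mathcal U$ of~$X$ that is closed under finite unions.

Let $N$ be a $\Cst$-algebra over~$X$, let $U\in\mathcal U$ and $s\in\K_j(N(U))$. Apply Proposition~\ref{pro:carrier} to $N(U)$ and push forward along $\Prim N(U)\to U\subseteq X$. We get a morphism from an object of~$\mathcal L$ to~$N$ whose image in $\K_j(N(U))$ contains~$s$. Take the direct sum over the countably many pairs $(U,s)$ and form its cone~$N'$. The morphism $N\to N'$ has its cone in~$\mathcal L$ and vanishes on $\K_*(N(U))$ for all $U\in\mathcal U$.

Now start with $N_0=A$ in $\BootE(X)$, put $N_{n+1}=N_n'$, and let $N_\infty$ be the homotopy colimit. It lies in $\BootE(X)$. We have $\K_*(N_\infty(U))=0$ for $U\in\mathcal U$, and hence for all open~$U$ by continuity of $\K$-theory. So $N_\infty(U)\cong0$ in~$\Ecat$ for all~$U$, and $N_\infty\cong0$ by Theorem~\ref{the:DM}.(c). The functor $\Ecat(X)\to\Ecat(X)/\mathcal L$ preserves countable coproducts and inverts each $N_n\to N_{n+1}$. Thus it inverts $A\to N_\infty\cong0$, and $A$ lies in~$\mathcal L$.
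\end{proof}

\section{The bootstrap class}
\label{sec:bootstrap}

We now return to Kasparov theory. Recall that a nuclear $\Cst$-algebra lies in~$\Boot$ if and only if it lies in~$\BootE$.

\subsection{The criterion}

\begin{definition}
Let $\Boot(X)$ be the localising subcategory of $\KKcat(X)$ generated by the commutative $\Cst$-algebras over~$X$.
\end{definition}

For finite~$X$, this agrees with \cite[Definition~4.11]{MN} by \cite[Corollary~4.13]{MN}. For infinite~$X$, it differs from the quotient category proposed in \cite[\S4.4]{MN}, in which the objects of Example~\ref{exa:sequence} become zero.

\begin{theorem}
\label{the:main}
Let $X$ be a second countable space. The following are equivalent for a separable $\Cst$-algebra~$A$ over~$X$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A$ lies in $\Boot(X)$;
\item $A$ is $\KK(X)$-equivalent to a $\Cst$-algebra over~$X$ of type~I;
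\item $A$ is $\KK(X)$-equivalent to a nuclear $\Cst$-algebra over~$X$, and every ideal in $\Lat(A)$ lies in~$\Boot$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:localising} gives (1)$\Rightarrow$(2). If $A$ and~$B$ are $\KK(X)$-equivalent, then Lemma~\ref{lem:complete} shows that each ideal in $\Lat(A)$ is $\KK$-equivalent to one in $\Lat(B)$. Ideals in $\Cst$-algebras of type~I lie in~$\Boot$, so (2)$\Rightarrow$(3). The same observation allows us to assume that $A$ itself is nuclear when we prove (3)$\Rightarrow$(1).

Apply Lemma~\ref{lem:complete} to~$A$ alone. We get a space~$X'$ over which $A$ is continuous, with $\Open(X')\cong\Lat(A)$. By assumption, $A$ lies in $\BootE(X')$. Proposition~\ref{pro:replace} applies to~$X'$, with $T=A$.

Let $\mathcal C\subseteq\KKcat(X')$ be the localising subcategory generated by the continuous commutative $\Cst$-algebras over~$X'$. Its objects are isomorphic to continuous nuclear $\Cst$-algebras by Lemma~\ref{lem:localising}. So the functor $\mathcal C\to\Ecat(X')$ is fully faithful by Theorem~\ref{the:Gabe}. It is also exact and preserves countable direct sums. Hence its essential image is a localising subcategory. This image contains all commutative $\Cst$-algebras over~$X'$ by Proposition~\ref{pro:replace}. By Theorem~\ref{the:Egenerators}, it contains $\BootE(X')$.

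Thus $A$ is isomorphic in $\Ecat(X')$ to an object of~$\mathcal C$. Since $A$ is continuous and nuclear, Theorem~\ref{the:Gabe} lifts this to an isomorphism in $\KKcat(X')$. So $A$ lies in~$\mathcal C$. The functor $\KKcat(X')\to\KKcat(X)$ is exact and preserves direct sums and commutativity. Therefore it maps $\mathcal C$ into $\Boot(X)$.
\end{proof}

\begin{corollary}
\label{cor:continuous}
A continuous nuclear $\Cst$-algebra~$A$ over~$X$ lies in $\Boot(X)$ if and only if $A(U)$ lies in~$\Boot$ for all $U\in\Open(X)$. In particular, a separable nuclear $\Cst$-algebra~$A$ lies in $\Boot(\Prim A)$ if and only if all its ideals lie in~$\Boot$.
\end{corollary}

\begin{proof}
In this case, $\Lat(A)$ consists of the ideals $A(U)$.
\end{proof}

The same ideals detect isomorphisms. This extends \cite[Proposition~4.15]{MN}.

\begin{proposition}
\label{pro:invertible}
Let $f\in\KK_*(X;A,B)$. If $A$ and~$B$ are nuclear, then $f$ is invertible if and only if it induces $\KK$-equivalences $I\to J$ for all $I\oplus J\in\Lat(A\oplus B)$. If $A$ and~$B$ lie in $\Boot(X)$, then $f$ is invertible if and only if all the induced maps $\K_*(I)\to\K_*(J)$ are bijective.
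\end{proposition}

\begin{proof}
Lemma~\ref{lem:complete} reduces the first claim to continuous $A$ and~$B$. Then it follows from Theorems \ref{the:DM}.(c) and~\ref{the:Gabe}. For the second claim, apply Lemma~\ref{lem:complete} to $A$, $B$ and nuclear models for both. Now argue in the same way, using that $\K$-theory detects isomorphisms in~$\Boot$.
\end{proof}

Infinite intersections are known to spoil excision in $\KKcat(X)$ (compare~\cite{DM}). They also show that $\Lat(A)$ is needed above.

\begin{example}
\label{exa:sequence}
Suppose that $X$ is not an Alexandrov space. Then some $x\in X$ has a strictly decreasing basis of open neighbourhoods $(U_n)$. Choose $x_n\in U_n\setminus U_{n+1}$. For a $^*$-homomorphism $\rho\colon E\to D$, let
\[
A_\rho=\Bigl\{(e,(d_n))\in E\oplus\prod_{n\in\N}D\Bigm|\lim d_n=\rho(e)\Bigr\}.
\]
This is a $\Cst$-algebra over $\N\cup\{\infty\}$, and hence over~$X$ by $n\mapsto x_n$, $\infty\mapsto x$. We have $\bigcap A_\rho(U_n)=\ker\rho\oplus0$, so this ideal lies in $\Lat(A_\rho)$.

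Let $B$ be separable and nuclear. Let $\rho$ be the composite $\Cone(\Sigma B)\twoheadrightarrow\Sigma B\rightarrowtail\Cone(B)$, with kernel $\Sigma^2B$. For each locally closed $Y\subseteq X$, the subquotient $A_\rho(Y)$ is an extension of contractible nuclear $\Cst$-algebras, so it is $\KK$-equivalent to~$0$. But $A_\rho$ lies in $\Boot(X)$ only if $B$ lies in~$\Boot$. Thus the subquotients $A(Y)$ decide membership of nuclear $\Cst$-algebras in $\Boot(X)$ if and only if all separable nuclear $\Cst$-algebras lie in~$\Boot$. For $B=\C$, we get an object of $\Boot(X)$ that is non-zero in $\KKcat(X)$ and zero in $\Ecat(X)$.
\end{example}

\subsection{Testing on fibres}

Points need not be locally closed, so we use the following convention.

\begin{definition}
The \emph{fibre of~$A$ at~$x$ lies in~$\Boot$} if $x$ has arbitrarily small open neighbourhoods~$U$ for which $A(U\cap\cl{\{x\}})$ lies in~$\Boot$.
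\end{definition}

If $\{x\}$ is locally closed, this means that $A(\{x\})$ lies in~$\Boot$.

The \emph{small inductive dimension} is defined by $\ind\emptyset=-1$ and by $\ind X\le\beta$, for an ordinal~$\beta$, if $X$ has a basis of open sets~$U$ with $\ind(\cl U\setminus U)<\beta$. It is finite for finite spaces and for separable metrisable spaces of finite covering dimension. So the next theorem contains both \cite[Corollary~4.13]{MN} and \cite[Theorem~1.4]{Dadarlat}.

\begin{theorem}
\label{the:fibres}
Suppose that $X$ is an Alexandrov space, or that $\ind X\le\beta$ for some ordinal~$\beta$. A continuous nuclear $\Cst$-algebra over~$X$ lies in $\Boot(X)$ if and only if all its fibres lie in~$\Boot$.
\end{theorem}

\begin{proof}
The functors $A\mapsto A(Y)$ map $\Boot(X)$ into~$\Boot$, so the condition is necessary.

For the converse, we use a theorem of Bunke and Benjamin D\"unzinger~\cite{BD}. It says that a separable $\Cst$-algebra vanishes in~$\Ecat$ if it is annihilated by all stable, homotopy invariant, half-exact functors that preserve inductive limits. The class~$\BootE$ and the class of objects with zero $\K$-theory are complementary localising subcategories of~$\Ecat$. So there is an exact functor $\Ecat\to\Ecat$ that preserves direct sums and has kernel~$\BootE$ (see~\cite{MN:BC}). Composing with it shows that an object lies in~$\BootE$ if it is annihilated by all homological functors~$H$ on~$\Ecat$ that preserve countable direct sums and vanish on~$\BootE$. Such an~$H$ preserves inductive limits by Theorem~\ref{the:DM}.(b).

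Fix such an~$H$, put $H_*(B)=H(B)\oplus H(\Sigma B)$, and let $A$ have fibres in~$\Boot$. By Corollary~\ref{cor:continuous}, it suffices to prove $H_*(A(Y))=0$ for all locally closed~$Y$. We use the classical method of minimal carriers.

Suppose that $0\ne s\in H_*(A(Y))$. Consider the relatively closed subsets of~$Y$ on which the restriction of~$s$ is non-zero. The intersection of a chain of such sets is already the intersection of a decreasing sequence in the chain. It is again such a set because $H$ preserves inductive limits. By Zorn's Lemma, we may assume that $Y$ is minimal. Then $s$ comes from $H_*(A(V))$ for every non-empty relatively open $V\subseteq Y$. So no such~$V$ is irreducible: otherwise it would be a neighbourhood of~$x$ in $\cl{\{x\}}$ for some~$x$, and we could shrink it until $A(V)$ lies in~$\Boot$.

If $X$ is an Alexandrov space, this is already a contradiction. Indeed, the generic point of a maximal irreducible subset of~$\cl Y$ is an open point of~$Y$.

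In the other case, we prove by induction on $\ind X_0$ that $H_*(A(Y))=0$ whenever $Y$ is contained in a closed subset $X_0\subseteq X$ whose dimension is defined. Take $Y$ and~$s$ as above. Since $Y$ is reducible, it has disjoint non-empty relatively open subsets $V_1$ and~$V_2$. Choose $U\in\Open(X_0)$ with $\emptyset\ne U\cap Y\subseteq V_1$ and $\ind(\cl U\setminus U)<\ind X_0$. Then
\[
Y_1=Y\cap\cl{U\cap Y}\qquad\text{and}\qquad Y_2=Y\setminus U
\]
are proper closed subsets that cover~$Y$, so $s$ vanishes on both. Their intersection lies in $\cl U\setminus U$, so $H_*(A(Y_1\cap Y_2))=0$ by induction. The Mayer--Vietoris sequence now gives $s=0$.
\end{proof}

\section{Tight models}
\label{sec:tight}

A \emph{Kirchberg algebra over~$X$} is a tight, nuclear, strongly purely infinite $\Cst$-algebra over~$X$. For one to exist, we must assume $X=\Prim(T)$ for a separable nuclear $\Cst$-algebra~$T$. Takeori~\cite{Takeori} shows that a continuous nuclear $\Cst$-algebra~$B$ over~$X$, with $\Prim(B)\to X$ surjective, is $\KK(X)$-equivalent to a stable Kirchberg algebra over~$X$. We now remove the continuity assumption. This extends \cite[Theorem~5.3]{MN}.

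Let $\mathbb G(A)\subseteq\Open(X)\times\Ideals(A)$ be the smallest subset that contains all pairs $(U,A(U))$ and is closed under suprema and infima. Each $(U,J)\in\mathbb G(A)$ satisfies $A(U)\subseteq J$, because suprema and infima preserve this relation.

\begin{theorem}
\label{the:tight}
Let $X$ be the primitive ideal space of a separable nuclear $\Cst$-algebra, and let $A$ be a nuclear $\Cst$-algebra over~$X$. There are a stable Kirchberg algebra~$A^\sharp$ over~$X$ and $\varepsilon\in\KK_0(X;A^\sharp,A)$ that becomes invertible in $\Ecat(X)$. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A$ is $\KK(X)$-equivalent to a Kirchberg algebra over~$X$;
\item $\varepsilon$ is invertible in $\KKcat(X)$;
\item the inclusion $A(U)\to J$ is a $\KK$-equivalence for all $(U,J)\in\mathbb G(A)$.
\end{enumerate}
These conditions hold for all nuclear~$A$ if and only if $X$ is an Alexandrov space.
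\end{theorem}

\begin{proof}
Take $\tilde A$ from Proposition~\ref{pro:replace}. The $\Cst$-algebra $\Sigma\tilde A\oplus(T\otimes\mathcal O_2)$ is isomorphic to~$A$ in $\Ecat(X)$, and Takeori's theorem applies to it. This gives~$A^\sharp$, and Theorem~\ref{the:Gabe} gives~$\varepsilon$.

Clearly, (2) implies~(1). Conversely, (1) implies~(2) because an $\E(X)$-equivalence between continuous nuclear $\Cst$-algebras is a $\KK(X)$-equivalence. Since $A^\sharp$ is tight, $\Lat(A^\sharp\oplus A)$ consists of the ideals $A^\sharp(U)\oplus J$ with $(U,J)\in\mathbb G(A)$. The morphism $A^\sharp(U)\to J$ induced by~$\varepsilon$ is the $\KK$-equivalence $A^\sharp(U)\to A(U)$ followed by the inclusion. So Proposition~\ref{pro:invertible} gives (2)$\Leftrightarrow$(3).

Over an Alexandrov space, $A$ is continuous, so that always $J=A(U)$ in~(3). Over any other space, Example~\ref{exa:sequence} provides a nuclear~$A$ that vanishes in $\Ecat(X)$ but not in $\KKcat(X)$. Then $A^\sharp\cong0$ in $\KKcat(X)$, and (2) fails.
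\end{proof}

By Theorem~\ref{the:Gabe} and Kirchberg's classification, $A^\sharp$ is unique up to isomorphism over~$X$.

\section{Two counterexamples}
\label{sec:counter}

Both counterexamples already occur over~$\Sier$. A $\Cst$-algebra over~$\Sier$ is a pair $(A,I)$ of a $\Cst$-algebra and an ideal.

\subsection{Commutative models}

The question whether commutative models exist is raised just before \cite[Theorem~5.6]{MN}. Adams operations obstruct them.

\begin{lemma}
\label{lem:sixterm}
There is a six-term exact sequence of countable Abelian groups that is not the $\K$-theory sequence of any extension of commutative $\Cst$-algebras.
\end{lemma}

\begin{proof}
Let $\Z_{(p)}\subseteq\Q$ be the localisation of~$\Z$ at the prime~$p$, and let
\[
G=\{(x,y)\in\Q^2\mid p^2x\in\Z_{(p)}\text{ and }y-px\in\Z_{(p)}\text{ for all primes }p\}.
\]
This group contains $(p^{-2},p^{-1})$ for every~$p$. Let $R\subseteq\Q$ be the subgroup generated by all~$1/p$. The map $\nu(x,y)=(y,0)$ is an endomorphism of~$G$ whose kernel and image both equal $R\times\{0\}$. So six copies of~$G$ and~$\nu$ form an exact sequence.

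Any endomorphism of~$G$ has the form $(x,y)\mapsto(ax+by,cx+dy)$ with rational coefficients. Applying it to $(p^{-2},p^{-1})$ gives
\[
cp^{-2}+(d-a)p^{-1}-b\in\Z_{(p)}.
\]
For large~$p$, this forces $c=0$ and then $d=a$. So the endomorphism has only one eigenvalue on $G\otimes\Q$.

For a locally compact Hausdorff space~$M$, the Chern character identifies $\K^j(M)\otimes\Q$ with the direct sum of the \v Cech cohomology groups $H^n_{\mathrm c}(M;\Q)$ for $n\equiv j\bmod2$. The Adams operation~$\psi^2$ is an endomorphism of $\K^j(M)$ for $j=0,-1$, and it acts on these summands by distinct powers of~$2$. So if $\K^j(M)\cong G$, then exactly one summand is non-zero. If our sequence came from a commutative extension, each of its six groups would thus have a cohomological degree. All six maps are rationally non-zero. Four of them preserve the degree, and the two boundary maps raise it by one. Going once around the sequence gives a contradiction.
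\end{proof}

\begin{theorem}
\label{the:commutative}
Every object of $\Boot(X)$ is $\KK(X)$-equivalent to a commutative $\Cst$-algebra over~$X$ if and only if $X$ is discrete.
\end{theorem}

\begin{proof}
For discrete~$X$, choose a commutative model for each fibre.

Mikael R{\o}rdam~\cite{Rordam} shows that each six-term exact sequence of countable Abelian groups comes from an extension of nuclear $\Cst$-algebras in~$\Boot$. By Theorem~\ref{the:main} for~$\Sier$, the sequence in Lemma~\ref{lem:sixterm} therefore comes from a pair $(E,I)$ of type~I.

Let $X$ be non-discrete. We claim that there is a $\Cst$-algebra~$A$ over~$X$ of type~I with ideals $I_0\subseteq I_1$ in $\Lat(A)$ such that $(A/I_0,I_1/I_0)\cong(E,I)$. If $X$ is not~$T_1$, it contains $\Sier$ as a subspace. Then we take $A=E$, $I_0=0$ and $I_1=I$. If $X$ is~$T_1$, it is not an Alexandrov space. Then we take $A=A_\rho$ as in Example~\ref{exa:sequence}, for the quotient map $\rho\colon E\to E/I$, with $I_0=A(X\setminus\{x\})$ and $I_1=I_0+(\ker\rho\oplus0)$.

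Now $A$ lies in $\Boot(X)$. Suppose that it is $\KK(X)$-equivalent to a commutative~$B$. By Lemma~\ref{lem:complete}, this is an equivalence over a space~$X'$ with open subsets $V_0\subseteq V_1$ such that $A(V_k)=I_k$. Hence the commutative pair $(B/B(V_0),B(V_1)/B(V_0))$ has the same six-term sequence as $(E,I)$. This contradicts Lemma~\ref{lem:sixterm}.
\end{proof}

\subsection{The role of nuclearity}

We detect a failure of exactness by Kazhdan projections, an idea taken from Simon Wassermann~\cite{Wassermann} and from Nigel Higson, Vincent Lafforgue and Georges Skandalis~\cite{HLS}. We need two tensor factors instead of one. All tensor products below are minimal.

\begin{theorem}
\label{the:nonnuclear}
There is a $\Cst$-algebra $(A,I)$ over~$\Sier$ that does not lie in $\Boot(\Sier)$, although $I$, $A$ and~$A/I$ are all $\KK$-equivalent to~$0$.
\end{theorem}

\begin{proof}
Let $(\sigma_k)_{k\ge1}$ be pairwise inequivalent irreducible unitary representations of $\Gamma=\mathrm{SL}(3,\Z)$ in matrix algebras~$B_k$. Let $E$ and~$D$ be the $\Cst$-subalgebras of $\prod B_k$ generated by $\bigoplus\sigma_k$ and by its complex conjugate, respectively. For any $\Cst$-algebra~$C$, the norm of an element of $C\otimes D$ is the supremum of the norms of its components in $C\otimes B_k$. Let $q\in E\otimes D$ be the image of the Kazhdan projection of~$\Gamma$ under the diagonal representation. By Schur's Lemma, its component in $B_k\otimes B_m$ has rank one for $k=m$ and vanishes otherwise.

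For a $\Cst$-algebra $(C,C')$ over~$\Sier$, put
\[
\Phi(C,C')=\frac{C\otimes D}{C'\otimes D}\otimes D.
\]
This functor preserves split extensions, stabilisations, homotopies, mapping cones and surjections. So $\K_0\circ\Phi$ factors through $\KKcat(\Sier)$ by \cite[Theorem~3.7]{MN}.

Let $J=\bigoplus_{k,l}B_k\otimes B_l$ and $R=E\otimes E+J\subseteq\prod_{k,l}B_k\otimes B_l$. An element $z\in R\otimes D\otimes D$ has components $z_{k,l,m,n}\in B_k\otimes B_l\otimes B_m\otimes B_n$. The norm of its image in $\Phi(R,J)$ is
\begin{equation}
\label{eq:norm}
\sup_n\,\limsup_{(k,l)\to\infty}\,\sup_m\|z_{k,l,m,n}\|\ \ge\ \sup_l\,\limsup_{k\to\infty}\|z_{k,l,k,l}\|.
\end{equation}
Here $(k,l)\to\infty$ means that $(k,l)$ leaves all finite sets. Fix a dense sequence in $R\otimes D\otimes D$. For each~$l$, choose $k(l)$ such that the first $l$ terms~$z$ of this sequence satisfy
\[
\|z_{k(l),l,k(l),l}\|\le\limsup_{k\to\infty}\|z_{k,l,k,l}\|+1/l.
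\]
The formula $\chi(z)=(z_{k(l),l,k(l),l})_l$ defines a $^*$-homomorphism into a product of matrix algebras modulo their direct sum. By~\eqref{eq:norm}, it factors through a $^*$-homomorphism~$\chi'$ on $\Phi(R,J)$.

Let $p=q_{13}q_{24}\in E\otimes E\otimes D\otimes D$, in leg numbering. The component $p_{k,l,m,n}$ has rank one for $(k,l)=(m,n)$ and vanishes otherwise. So $\chi(p)$ has a non-zero class in~$\K_0$, detected by its ranks in $\prod\Z/\bigoplus\Z$.

Write $J=J_0\oplus J_1$ with $J_1=\bigoplus_lB_{k(l)}\otimes B_l$, and consider the commuting square
\[
\xymatrix{
(R,J_0)\ar@{->>}[r]\ar[d]&(R/J_0,0)\ar[d]\\
(R,J)\ar@{->>}[r]&(R/J_0,J/J_0).
}
\]
Let $f$ be the induced map between the mapping cones of the rows. It is the identity on the underlying $\Cst$-algebras. On the ideals, it is the homotopy equivalence $J_0\to J_0\oplus\Cone(J_1)$. On the quotients, it is the map $\Cone(R/J_0)\to\Cone(R/J)$ between contractible $\Cst$-algebras. So if $(A,I)$ is the mapping cone of~$f$, then $I$, $A$ and~$A/I$ are $\KK$-equivalent to~$0$. By Proposition~\ref{pro:invertible}, it remains to show that $f$ is not invertible in $\KKcat(\Sier)$.

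Apply $\Phi$ to the square. The rows remain surjective; call their kernels $N_1\subseteq\Phi(R,J_0)$ and $N_2\subseteq\Phi(R,J)$. By excision, $\K_0(\Phi f)$ is the map $\K_0(N_1)\to\K_0(N_2)$. Each component of~$\chi$ factors through $(R/J_0)\otimes D\otimes D=\Phi(R/J_0,0)$. So $\chi'$ vanishes on the image of~$N_1$.

We claim that the image of~$p$ in $\Phi(R,J)$ lies in~$N_2$. Fix~$n$, and consider the image of~$p$ in $(R/J_0)\otimes D\otimes B_n$. Its $m$th component comes from the single block $B_m\otimes B_n$ of~$J$, and it vanishes unless $m=k(n)$. So this image is unchanged by multiplication with the unit of $B_{k(n)}\otimes B_n$. Hence it lies in $(J/J_0)\otimes D\otimes B_n$. Since $n$ is arbitrary, $p$ vanishes in $\Phi(R/J_0,J/J_0)$, as claimed.

Thus $p$ defines a class in $\K_0(N_2)$ that is not annihilated by~$\chi'$. So $\K_0(\Phi f)$ is not surjective, and $f$ is not invertible.
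\end{proof}

The extension $I\rightarrowtail A\twoheadrightarrow A/I$ is admissible in the non-equivariant sense, since all its terms vanish in Kasparov theory. But $(A,I)$ is non-zero in $\KKcat(\Sier)$. By \cite[Proposition~4.9]{MN}, it does not lie in the category $\KKcat(\Sier)_{\mathrm{loc}}$ defined there. So the question following \cite[Proposition~4.10]{MN} has a negative answer.

\section{Outlook}

Theorem~\ref{the:main} and Proposition~\ref{pro:invertible} identify the bootstrap class over any second countable space, and the $\K$-theory groups that detect isomorphisms in it. They do not compute $\KK_*(X;A,B)$ by a short exact sequence. Lemma~\ref{lem:complete} reduces such computations, for nuclear $\Cst$-algebras, to $\E$-theory over another space, where the finite approximations of~\cite{DM} are available.

We have passed from ideals to fibres only under the assumptions of Theorem~\ref{the:fibres}. Our argument needs some restriction on the space, because Dadarlat~\cite{Dadarlat} constructs continuous fields over the Hilbert cube with fibre~$\mathcal O_2$ and non-zero $\K$-theory. Finally, the group~$G$ in Lemma~\ref{lem:sixterm} is not finitely generated. We have not determined the finite spaces over which all objects of $\Boot(X)$ with finitely generated $\K$-theory have commutative models.

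\end{document}
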